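\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CH}{\mathcal{C}}
\newcommand{\modd}{M(\mathit{odd})}
\newcommand{\AL}{\mathit{AL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Hecke algebras attached to mod 2 modular forms\\ of squarefree level}
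\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N=3$ and $5$, Monsky introduced a subquotient $W$ of the space of mod~2 modular forms of level $\Gamma_0(N)$, and showed that its Hecke algebra is a 2-variable power series ring with one element of square $0$ adjoined. We study $W$ for any odd squarefree $N$ with $r\ge1$ prime factors. Let $\OO$ be the local factor of its Hecke algebra in which the $T_p$ are topologically nilpotent.

We show that $\OO$ always contains a 2-variable power series ring with $r$ elements of square $0$ adjoined, and is isomorphic to that ring exactly when $N$ is a prime $\equiv\pm3\pmod 8$. For all primes $N\equiv7\pmod{16}$, and for three families of products of two primes, $\OO$ has a single minimal prime. The quotient is a rational double point whose type is read off from a real quadratic unit. For the eigensystem of $X_0(11)$ we find levels, with $r$ arbitrary, in which the Hecke algebra is exactly a power series ring with $r$ elements of square $0$ adjoined.
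\end{abstract}

\section{Some spaces of mod 2 modular forms of level $\bm{\Gamma_0(N)}$}
\label{s1}

By a theorem of Nicolas and Serre \cite{NS}, the completed mod~2 Hecke algebra of level~1 is $\ZZ/2[[T_3,T_5]]$. In levels 3 and 5 Monsky \cite{M3}, \cite{M5} found a nilpotent element as well. We account for such elements in every odd squarefree level, and compute the Hecke algebra, or its reduced quotient, in several infinite families of levels.

We recall the earlier results. In \cite{M5} Monsky constructs a subquotient $W$ of the odd mod~2 forms of level $\Gamma_0(5)$. He shows that its completed shallow Hecke algebra is $\ZZ/2[[T_3,T_7]][\eps]$ with $\eps^2=0$. Level 3 is treated in \cite{M3}. The shallow Hecke algebra of the whole space in these two levels was then determined by Monsky \cite{M35} and, using pseudorepresentations, by Deo and Medvedovsky \cite{DM2}. All these proofs use recursions that come from $X_0(N)$ having genus $0$. The paper \cite{DM1} relates $W$ to mod~2 newforms, in more general levels.

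Now let $N>1$ be odd and squarefree, with $r$ prime factors. Monsky's definition of $W$ carries over; see Definition \ref{defW}. The Hecke algebra of $W$ is a finite product of local rings. Let $\OO$ be the factor whose maximal ideal is generated by the $T_p$. (For $N=3$ or $5$ there is no other factor.) Put
\[
R_r=\ZZ/2[[X,Y]][\eps_1,\dots,\eps_r]/(\eps_1^2,\dots,\eps_r^2).
\]
We prove the following.

\begin{enumerate}
\item[(1)] For every $N$, $\OO$ contains a copy of $R_r$. It has an explicit ideal $J$ with $J^r\ne0$ and $J^{r+1}=0$.
\item[(2)] $\OO\cong R_r$ if and only if $N$ is a prime $\equiv3$ or $5\pmod 8$.
\item[(3)] If $N$ is a prime $\equiv7\pmod{16}$, then
\[
\OO\cong\ZZ/2[[X,Y,Z]][\eps]/(\eps^2,\ XY+Z^4+\eps Z^3).
\]
\item[(4)] Let $N$ be a product $\ell\ell'$ of two primes, of one of these kinds:
\[
\begin{array}{llll}
\text{(a)}&\ell\equiv3,\ \ell'\equiv5\pmod 8;& &\text{put }d=N,\\
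\text{(b)}&\ell\equiv5,\ \ell'\equiv7\pmod 8,&(\ell/\ell')=-1;&\text{put }d=\ell',\\
\text{(c)}&\ell\equiv3,\ \ell'\equiv7\pmod 8,&(\ell/\ell')=-1;&\text{put }d=2\ell'.
\end{array}
\]
Let $u+v\sqrt d$ be the fundamental unit of $\QQ(\sqrt d)$, and $2q$ the largest power of $2$ dividing $uv$. Then $J$ is the only minimal prime of $\OO$, and
\[
\OO/J\cong\ZZ/2[[X,Y,Z]]/(XY+Z^{q+1}).
\]
In case (a), $q$ is always $2$.
\item[(5)] There is an infinite set $\mathcal S$ of primes with this property. If $N$ is $11$ times a product of distinct members of $\mathcal S$, the local factor of the Hecke algebra of $W$ at the eigensystem of $X_0(11)$ is isomorphic to $R_r$.
\end{enumerate}

For example, levels $15$, $35$ and $403$ give singularities of types $A_2$, $A_4$ and $A_8$. One would like to know that $J$ is prime for every $N$. We prove this only for the levels in (2), (3) and (4). The first levels left open are $17$, $31$ and $33$.

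The elements of square $0$ are, up to factors that are generically units, the $1+w_\ell$, where the $w_\ell$ are the Atkin--Lehner involutions. (For mod~2 congruences between eigenforms with different Atkin--Lehner signs, see \cite{LL} and \cite{Ma}.) We show in this section that the odd forms are a free module over the group ring of these involutions. Sections \ref{s2} and \ref{s3} turn this into a lower bound for the Hecke algebra, and theta-series complete the proof of (1) in section \ref{s4}. The upper bounds needed for (2), (3) and (4) come from the fact that complex conjugation has trace $0$. We extract a normal form from that one relation in sections \ref{s5} and \ref{s6}. Result (5) is proved in section \ref{s7}.

Until section \ref{s7}, $\ell$ denotes a prime dividing $N$, and $p$ a prime not dividing $2N$. The coefficient of $x^n$ in $f$ is $a_n(f)$. We let $F=\sum_{n\ \mathit{odd},\,n>0}x^{n^2}$; this is the mod~2 reduction of $1/j$.

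\begin{definition}
$M=M(N)\subset\ZZ/2[[x]]$ consists of the reductions of the expansions at infinity, lying in $\ZZ[[x]]$, of modular forms of level $\Gamma_0(N)$. Its subspace $\modd$ consists of the series having only odd exponents. $T_p$ and $U_\ell$ take $\sum c_nx^n$ to $\sum c_{pn}x^n+\sum c_nx^{pn}$ and to $\sum c_{\ell n}x^n$.
\end{definition}

These operators commute and stabilize $M$ and $\modd$. We use three standard facts. For the first two see \cite[sections 3, 4 and the appendix]{DM1}.

\begin{enumerate}
\item[(A)] Division by powers of $E_4$ identifies $M$ with the coordinate ring of the smooth affine curve $X^{\mathrm{ord}}$, obtained by removing the supersingular points from $X_0(N)$ mod~$2$. Its function field is separable over $\ZZ/2(F)$. The $w_\ell$ act on $X^{\mathrm{ord}}$ and commute with the $T_p$. They generate a group $\AL\cong(\ZZ/2)^r$ which permutes the cusps simply transitively. If $f\in M(N/\ell)$, then $w_\ell f=f(x^\ell)$.
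\item[(B)] The trace $\Tr_\ell:M\to M(N/\ell)$ is $1+U_\ell w_\ell$. It kills $M(N/\ell)$, since $\ell+1$ is even. So $(U_\ell w_\ell)^2=1$.
\item[(C)] Let $g=\sum g_k$ be a finite sum, where $g_k$ is a form of weight $k$ and level $\Gamma_0(2^nN)$, with coefficients in $\QQ_2$ and a fixed character of order $1$ or $2$. Suppose that $g\in\ZZ_2[[x]]$, and that $\sum m^kg_k\equiv g\pmod 2$ for all $m$ prime to $2N$. Then the reduction of $g$ is in $M$.
\end{enumerate}

Fact (C) comes from Katz's theory \cite{K1}, \cite[chapter V]{K2}. By the expansion principle $g$ is a generalized 2-adic modular function. So its reduction is a function on the Igusa tower over the ordinary locus of $X_1(N)$. The hypothesis says that the diamond operators fix this function, and it descends to $X^{\mathrm{ord}}$.

\begin{lemma}\label{lemtheta}
$\AL$ stabilizes $\modd$. As $\AL$-module, $\modd\cong M/M^{(2)}$, where $M^{(2)}$ is the subring of squares.
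\end{lemma}

\begin{proof}
The derivation $\theta=x\,d/dx$ projects $\ZZ/2[[x]]$ onto the odd series. The odd part of a form of level $N$ is a form of level $4N$, so by (C), $\theta$ maps $M$ onto $\modd$. Since $F$ and $w_\ell F=F(x^\ell)$ are odd, $\theta$ and $w_\ell\theta w_\ell$ both take $F$ to $F$. By separability they agree on the function field. The kernel of a non-zero derivation of this field is the subfield of squares. As $M$ is normal, the kernel of $\theta$ on $M$ is $M^{(2)}$.
\end{proof}

\begin{definition}\label{defW}
$N2$ consists of the $f\in\modd$ with $U_\ell f=w_\ell f$ for every $\ell$. The map $pr$ takes $\sum c_nx^n$ to $\sum_{(n,N)=1}c_nx^n$. And $W=pr(N2)$.
\end{definition}

The $T_p$ commute with $pr$ and stabilize $N2$, so they stabilize $W$. By (B), the condition on $f$ is that $\Tr_\ell(w_\ell f)=0$. For prime $N$ it says that $f$ has trace $0$ down to $\ZZ/2(F(x^N))$. So for $N=5$ our $N2$ and $W$ are those of \cite{M5}.

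\begin{theorem}\label{thmfree}
$\modd$ is a free $\ZZ/2[\AL]$-module.
\end{theorem}

\begin{proof}
The group ring is Artin local, so it is enough to show that $H_1(\AL,M/M^{(2)})=0$. Extend scalars to an algebraic closure $k$ of $\ZZ/2$. Now $M/M^{(2)}$ is a finite module over the ring of $\AL$-invariants in $M^{(2)}$, and we may complete at a maximal ideal of that ring. The completed module is induced from the stabilizer of a point $y$ of $X^{\mathrm{ord}}$, acting on $B/B^{(2)}$, where $B$ is the complete local ring at $y$. So we need $B/B^{(2)}$ to be free over the group ring of the stabilizer.

We may assume that the stabilizer is non-trivial. Then $y$ is not a cusp. It comes from an ordinary elliptic curve, whose automorphisms are $\pm1$. If $w_m$ fixes $y$, where $m>1$ divides $N$, the curve has an endomorphism $\varphi$ of degree $m$ with $\varphi^2=\pm m$. The endomorphism ring is an imaginary quadratic order. So $\varphi^2=-m$, and $m$ is unique. The stabilizer therefore has order $2$.

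By Serre--Tate theory \cite[Theorem 2.1]{K3}, $B=k[[T-1]]$ with $T$ the multiplicative parameter, and $w_m$ raises $T$ to the power $\beta/\alpha$. Here $\alpha$ and $\beta$ are the units by which $\varphi$ and its dual act on the 2-adic Tate module of $k$-points. The dual is $-\varphi$, so $w_m(T)=T^{-1}$. Finally $B/B^{(2)}$ is free over $k[[T^2+T^{-2}]]$ on $T$ and $T^{-1}$, and $w_m$ interchanges these.
\end{proof}

\section{The function $\bm t$. A lower bound for the dimension}
\label{s2}

\begin{definition}
$\HH$ and $\HH(W)$ are the completed algebras generated by the $T_p$ acting on $\modd$ and on $W$; the completion is the inverse limit over finite-dimensional stable subspaces. $\HH_2$ is the inverse limit over $n$ of the $\ZZ_2$-algebras generated by the $T_p$ and the $S_p$, acting on the direct sum of the spaces of classical forms of level $\Gamma_0(N)$ and weight $k$, $2\le k\le n$. Here $S_p$ is multiplication by $p^k$ in weight $k$.
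\end{definition}

There are surjections $\HH_2\to\HH\to\HH(W)$. We quote the following from Emerton \cite[section 2 and Corollary 2.28]{Em}. Its second half rests on the infinite fern of Gouv\^ea and Mazur.

\begin{enumerate}
\item[(D)] $\HH_2$ is a finite product of complete Noetherian local rings, and $\dim\HH_2/\mathfrak q\ge4$ for each minimal prime $\mathfrak q$.
\end{enumerate}

Emerton works in level $\Gamma_1(N)$. His algebra and ours have no 2-torsion, and after inverting $2$ ours is a direct factor of his. So our components are among his. (Equality in (D) is the subject of the recent preprint \cite{OA}. We do not use it.)

In $G_\QQ=\Gal(\bar\QQ/\QQ)$ fix a complex conjugation $c$, and for each $\ell$ a decomposition group $G_\ell$. Fix a Frobenius element $\sigma_\ell\in G_\ell$, and an inertia element $\tau_\ell\in G_\ell$ that moves $\sqrt\ell$. Functions on a group are extended linearly to its group ring.

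\begin{lemma}\label{lemt}
There is a continuous $t:G_\QQ\to\HH$, unramified at each $p$, with $t(\Frob_p)=T_p$. For all $g,h\in G_\QQ$, all Frobenius elements $\sigma\in G_\ell$ and all inertia elements $\tau\in G_\ell$:
\begin{enumerate}
\item[(1)] $t(1)=0$, $t(gh)=t(hg)$, and $t(g)t(h)=t(gh)+t(g^{-1}h)$.
\item[(2)] $t(c)=t(\tau)=0$, and $t(\sigma)=U_\ell+U_\ell^{-1}$.
\item[(3)] $t(g(\tau+1))$ kills the odd elements of $M(N/\ell)$, and $t(g(\tau+1)\sigma)=U_\ell\,t(g(\tau+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each eigenform $f$ of weight $k$ has an odd semisimple 2-adic representation $\rho_f$. The $T_p$ act semisimply in characteristic $0$. So by Chebotarev's theorem the traces and determinants of the $\rho_f$ come from continuous maps $\tilde t,\tilde d:G_\QQ\to\HH_2$.

If $f$ is Eisenstein or is old at $\ell$, then $\rho_f$ is unramified at $\ell$, and on the eigenspace of $f$, $U_\ell$ satisfies the characteristic polynomial of $\rho_f(\sigma)$. Otherwise $U_\ell$ acts there by a scalar $\alpha$ with $\alpha^2=\ell^{k-2}$. In that case local-global compatibility gives a basis in which $\rho_f(\sigma)$ is upper triangular with diagonal $(\ell\alpha,\alpha)$, while inertia acts non-trivially by upper triangular unipotent matrices. Checking on each eigenspace, we get
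\begin{gather*}
\tilde t(\tau)=2,\qquad U_\ell^2-\tilde t(\sigma)U_\ell+\tilde d(\sigma)=0,\qquad
\tilde t(g(\tau-1)\sigma)=U_\ell\,\tilde t(g(\tau-1)),\\
\tilde t(g(\tau-1))\cdot\bigl(\ell\,\tilde t(\sigma)^2-(\ell+1)^2\tilde d(\sigma)\bigr)=0.\tag{$*$}
\end{gather*}
Also $\tilde t(g(\tau-1))$ kills the forms of level $N/\ell$. Let $t$ be the image of $\tilde t$ in $\HH$. The image of $\tilde d$ is $1$, so (1) follows from the trace identity for $2\times2$ matrices, and (2) and (3) follow from the above.
\end{proof}

Identities like (3) are used in \cite{DM2}, where they are compared with conditions of Calegari--Specter and of Wake--Wang-Erickson.

\begin{lemma}\label{lemkill}
Each $t(\sigma)$ kills $W$.
\end{lemma}

\begin{proof}
By (B), $U_\ell^{-1}=w_\ell U_\ell w_\ell$. So if $f\in N2$, then $t(\sigma)f=w_\ell f+w_\ell U_\ell w_\ell f=w_\ell\Tr_\ell f$. This is a power series in $x^\ell$, and $pr$ kills it.
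\end{proof}

\begin{definition}
$\HH'$ is the quotient of $\HH$ by the ideal generated by the $t(\sigma)$, where $\sigma$ runs over the Frobenius elements of all the $G_\ell$.
\end{definition}

By Lemma \ref{lemkill}, $\HH(W)$ is a quotient of $\HH'$. We now pass from (D) to characteristic $2$. The method is the one that Bella\"iche and Khare \cite{BK} use for primes $\ge5$. The map $p\mapsto S_p$ extends to a continuous character $m\mapsto S_m$ of $\ZZ_2^*/\pm1$, a procyclic group. So the ideal $\fa$ of $\HH_2$ generated by $2$ and the $S_m-1$ has two generators.

\begin{lemma}\label{lemcomp}
A prime of $\HH_2$ that contains $\fa$ contains the kernel of $\HH_2\to\HH$.
\end{lemma}

\begin{proof}
Let $B$ be obtained from $\HH_2$ by adjoining the operators $U_\ell$. The quadratic relations above show that $B$ is finite over $\HH_2$. It contains $T_n$ for all odd $n$. By lying over, it suffices to show that the kernel lies in the closed ideal $\fa B$.

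Let $\phi:B/\fa B\to\ZZ/2$ be continuous and linear. It factors through the image of $B$ in weights up to some bound. That image is $\ZZ_2$-free, so $\phi$ lifts to a $\ZZ_2$-valued linear form $\tilde\phi$ on it. By the duality between forms and Hecke operators, there is a finite sum $g$ of forms over $\QQ_2$ with $\tilde\phi(b)=a_1(bg)$ for all $b$. The odd part of $g$ is a sum of forms of level $4N$, with coefficients $\tilde\phi(T_n)\in\ZZ_2$. Since $\phi(S_mT_n)=\phi(T_n)$, (C) shows that its reduction $f$ is in $\modd$.

The $T_n$ with $(n,2N)=1$ span a dense subspace of $\HH_2/\fa$. So $\phi(b)=a_1(bf)$ for all $b\in\HH_2$. Thus every $\phi$ vanishes on the kernel.
\end{proof}

\begin{theorem}\label{thmdim}\leavevmode
\begin{enumerate}
\item[(1)] Every prime of $\HH$ contains a prime $\pp$ with $\dim\HH/\pp\ge2$.
\item[(2)] If the maximal ideal $\nn$ of $\HH$ comes from a cuspidal newform of level $N$, then $\dim\HH'_\nn\ge2$.
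\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak q$ be a minimal prime of $\HH_2$, and $\pp$ a prime minimal over $\mathfrak q+\fa$. Complete local domains are catenary, so (D) and Krull's theorem give $\dim\HH_2/\pp\ge2$. By Lemma \ref{lemcomp}, $\pp$ comes from $\HH$. Every prime of $\HH$ contains such a $\pp$, and (1) follows.

For (2), take $\mathfrak q$ inside the prime defined by the newform. Its representation is absolutely irreducible and ramified at each $\ell$. So for each $\ell$ some $\tilde t(g(\tau-1))$ is not in $\mathfrak q$. By $(*)$, each $\tilde t(\sigma)$ is in $\pp$.
\end{proof}

\section{The ideal $\bm J$. New primes}
\label{s3}

Let $t$ be any function from a group $\Gamma$ to a commutative $\ZZ/2$-algebra $B$ that satisfies Lemma \ref{lemt}(1). The $z\in B[\Gamma]$ with $t(zg)=0$ for all $g$ form a two-sided ideal. Let $\CH$ be the quotient of $B[\Gamma]$ by this ideal. Then $t$ is defined on $\CH$.

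\begin{lemma}\label{lemCH}
The following hold in $\CH$.
\begin{enumerate}
\item[(1)] $g^{-1}=g+t(g)$ and $g^2=t(g)g+1$ for $g\in\Gamma$.
\item[(2)] $yz+zy=t(y)z+t(z)y+t(yz)+t(y)t(z)$ for all $y$ and $z$.
\item[(3)] If $t(m)=t(m')=0$ and $mm'=0$, then $mzm'=t(zm)m'=t(zm')m$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) restates the last identity of Lemma \ref{lemt}(1). For $y,z\in\Gamma$, apply (1) to the three inverses in $(yz)^{-1}=z^{-1}y^{-1}$. This gives (2), which is bilinear. For (3), take $y=m$ in (2) and multiply on the right by $m'$. Then take $y=m'$ and multiply on the left by $m$.
\end{proof}

Now take $\Gamma=G_\QQ$, and let $B$ be a quotient of $\HH'$. All inertia elements and Frobenius elements of $G_\ell$ have trace $0$, and so have square $1$ in $\CH$. The kernel of $G_\ell\to\CH^*$ is closed. So this map factors through the largest profinite quotient $D_\ell$ of $G_\ell$ of exponent $2$. That is a four-group generated by $\sigma_\ell$ and $\tau_\ell$. In particular $t$ vanishes on $G_\ell$.

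\begin{definition}
$e_\ell=(\tau_\ell+1)(\sigma_\ell+1)$. The ideal $J_\ell$ of $\HH'$ is generated by the $t(ge_\ell)$, $g\in G_\QQ$. And $J=\sum J_\ell$. We use the same names for the images of these ideals in quotients of $\HH'$.
\end{definition}

In $\CH$, $e_\ell$ is the sum of the four elements of $D_\ell$. It is $0$ if $J_\ell B=0$.

\begin{lemma}\label{lemJ}
$J_\ell^2=0$. Consequently $J^{r+1}=0$.
\end{lemma}

\begin{proof}
Put $m=\sigma_\ell+1$, $n=\tau_\ell+1$ and $e=mn=nm$. All three have trace $0$ and square $0$ in $\CH$. By Lemma \ref{lemCH}(3),
\[
t(ge)e=ege=m(ngn)m=t(gn)m^2n=0.
\]
Multiply by $h$ and apply $t$ to get $t(ge)t(he)=0$.
\end{proof}

\begin{definition}
A prime $\pp$ of $\HH$ is \emph{new} if for each $\ell$ there is a $g_\ell$ such that $\nu_\ell=t(g_\ell(\tau_\ell+1))$ is not in $\pp$.
\end{definition}

A prime contained in a new prime is new.

\begin{theorem}\label{thmflat}
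Let $\pp$ be new, and put $\nu=\prod\nu_\ell$.
\begin{enumerate}
\item[(1)] $\nu$ kills the kernel of $\HH\to\HH(W)$. So $\pp$ is a prime of $\HH(W)$, and $\HH_\pp=\HH(W)_\pp$.
\item[(2)] Let $\ZZ/2[\AL]$ act on $\HH_\pp$, with $1+w_\ell$ acting as multiplication by $t(g_\ell e_\ell)/\nu_\ell$. Then $\HH_\pp$ is a free $\ZZ/2[\AL]$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M^*$ be the linear dual of $\modd$, and let $\iota:\HH\to M^*$ take $b$ to $a_1\circ b$. Write an odd $n$ as $n'm$, where $n'$ is prime to $N$ and $m$ divides a power of $N$. Then $a_n=a_1\circ T_{n'}U_m$. As $\HH$ commutes with $T_{n'}U_m$, $\iota$ is injective.

By Lemma \ref{lemt}(3) and induction, $U_\ell^j\nu_\ell=t(g_\ell(\tau_\ell+1)\sigma_\ell^j)$. So $U_m\nu\in\HH$, and each $a_n\circ\nu$ is in the image of $\iota$. That image is compact, and the $a_n$ span a dense subspace of $M^*$. So $\nu$ kills the cokernel of $\iota$, and $\iota$ gives an isomorphism $\HH_\pp\to M^*_\pp$.

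For $f\in\modd$, $(U_\ell+w_\ell)f=\Tr_\ell(w_\ell f)$ is an odd element of $M(N/\ell)$, so $\nu$ kills it. Thus $\nu f\in N2$. If $b$ kills $W$, then $a_1(b\nu f)=a_1(b\cdot pr(\nu f))=0$ for all $f$. So $b\nu=0$, which proves (1).

We have also shown that $U_\ell=w_\ell$ on $M^*_\pp$. Since $t(g_\ell e_\ell)=(U_\ell+1)\nu_\ell$, the action in (2) corresponds under $\iota$ to the natural action on $M^*_\pp$. By Theorem \ref{thmfree}, $M^*$ is a product of copies of $\ZZ/2[\AL]$, and so is flat over it. The localization $M^*_\pp$ is a filtered direct limit of copies of $M^*$, so it too is flat. Flat modules over an Artin local ring are free.
\end{proof}

\begin{corollary}\label{corlower}
Let $B$ be a local factor of $\HH(W)$ whose maximal ideal contains a new prime.
\begin{enumerate}
\item[(1)] $\dim B\ge2$, $B$ contains a copy of $R_r$, and $J^r\ne0$ in $B$.
\item[(2)] Let $R$ be a Cohen--Macaulay local ring of dimension $2$ with a single minimal prime. Suppose its localization at that prime has length $\le2^r$. Then any surjection $R\to B$ is an isomorphism.
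\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{thmdim} and \ref{thmflat}, $B$ has a new prime $\pp$ with $\dim B/\pp\ge2$. Send $X$ and $Y$ to elements of $B$ that are part of a system of parameters of $B/\pp$. Then $\ZZ/2[[X,Y]]$ imbeds in $B/\pp$. Send the $\eps_i$ to the $t(g_\ell e_\ell)$, which have square $0$ by Lemma \ref{lemJ}.

Every non-zero ideal of $R_r$ contains an element $b\eps_1\cdots\eps_r$ with $b\ne0$ in $\ZZ/2[[X,Y]]$. On $B_\pp$ this element acts as a unit times $\prod(1+w_\ell)$. By Theorem \ref{thmflat} that is not $0$. This proves (1).

In (2), $\pp$ must pull back to the minimal prime of $R$. By Theorem \ref{thmflat}, $B_\pp$ has a filtration by ideals with $2^r$ non-zero quotients. So $R_\pp\to B_\pp$ is bijective. As $R$ has no embedded primes, it imbeds in $R_\pp$.
\end{proof}

\begin{remark}
A maximal ideal whose mod~2 representation is ramified at every $\ell$ is itself new, so the corollary applies to it. The maximal ideal generated by the $T_p$ is not new. We next find a new prime inside it.
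\end{remark}

\section{Theta-series attached to $\bm{\QQ(\sqrt{-N})}$ and $\bm{\QQ(\sqrt{-2N})}$}
\label{s4}

Monsky \cite{M5} uses theta-series attached to $\QQ(\sqrt{-10})$. We use the analogous series in level $N$. Let $E$ be the Galois group over $\QQ$ of the field generated by $i$, $\sqrt2$ and the $\sqrt\ell$. It has order $2^{r+2}$, and this field contains every quadratic field unramified at all $p$.

Let $K$ be $\QQ(\sqrt{-N})$ or $\QQ(\sqrt{-2N})$. Let $A$ be the largest pro-2 quotient of the Galois group over $K$ of the union of the ring class fields of conductor $2^n$. Then $A$ is the product of $\ZZ_2$ and a finite group. By genus theory, $A/A^2$ is the subgroup $E_K$ of $E$ that fixes $K$.

\begin{lemma}\label{lemdih}
The maximal ideal of $\HH$ generated by the $T_p$ contains a new prime. There is a continuous homomorphism $\OO\to\ZZ/2[[A]]$ that takes $t(g)$ to $[g]+[g]^{-1}$ if $g$ fixes $K$, and to $0$ otherwise.
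\end{lemma}

\begin{proof}
Let $\bar A$ be a finite quotient of $A$. Put $\Theta=\sum[I]x^{\mathrm{norm}(I)}$ in $\ZZ/2[\bar A][[x]]$, where $I$ runs over the ideals of odd norm and $[I]$ is the Artin symbol. By Hecke's theory, each coordinate of $\Theta$ is the reduction of a weight~1 form of some level $2^nN$, with the quadratic character of $K$. By (C) it is in $\modd$.

Unique factorization of ideals shows that $T_p\Theta=([P]+[P]^{-1})\Theta$ when $(p)=P\bar P$, and that $T_p\Theta=0$ when $p$ is inert. In the limit we get a homomorphism $\HH\to\ZZ/2[[A]]$. By Chebotarev's theorem it has the stated effect on $t$.

Take each $g_\ell$ to be an element $g$ that generates the factor $\ZZ_2$ of $A$. Since $\tau_\ell$ moves $K$, $\nu_\ell$ goes to $[g]+[g]^{-1}$. This is non-zero in the domain $\ZZ/2[[\ZZ_2]]$. So the kernel of $\HH\to\ZZ/2[[\ZZ_2]]$ is a new prime, and it lies in the ideal generated by the $T_p$. Also $[g]+[g]^{-1}$ is not a zero-divisor in $\ZZ/2[[A]]$. By Theorem \ref{thmflat}(1), our homomorphism factors through $\HH(W)$, and so through $\OO$.
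\end{proof}

Combining this with Lemma \ref{lemJ} and Corollary \ref{corlower}, we get result (1):

\begin{theorem}\label{thm1}
For every odd squarefree $N>1$, $\OO$ has dimension $\ge2$ and contains a copy of $R_r$. Furthermore $J^r\ne0$ and $J^{r+1}=0$ in $\OO$.
\end{theorem}

Theorem \ref{thmflat} also shows that $\HH$ itself is never reduced. We now bound the embedding dimension of $\OO$ from below. Let $\mm$ be the maximal ideal of $\OO$. Let $\Sigma_K$ consist of the elements of $E_K$ that are not the image of any $a\in A$ with $a^2=1$.

\begin{lemma}\label{lemtan}
For each $v\in\Sigma_K$ there is a linear form on $\mm/\mm^2$ whose value on $t(g)$ is $1$ if $g$ maps to $v$ in $E$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Let $\bar A=A/A^{2^n}$. For large $n$, no element of $\bar A$ of square $1$ maps to $v$. Write $\langle a\rangle=[a]+[a]^{-1}$. Then $\langle a\rangle\langle b\rangle=\langle ab\rangle+\langle ab^{-1}\rangle$. So the image of $\mm$ in $\ZZ/2[\bar A]$ is spanned by the $\langle a\rangle$, and the distinct non-zero $\langle a\rangle$ are a basis. Send $\langle a\rangle$ to $1$ if $a$ maps to $v$, and to $0$ otherwise. This kills products, since $ab$ and $ab^{-1}$ have the same image in $E$.
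\end{proof}

\begin{theorem}\label{thmonlyif}
Unless $N$ is a prime $\equiv3$ or $5\pmod 8$, $\dim\mm/\mm^2>r+2$, and so $\OO\not\cong R_r$.
\end{theorem}

\begin{proof}
Let $K=\QQ(\sqrt{-N})$ and $K'=\QQ(\sqrt{-2N})$. By Lemma \ref{lemtan}, $\dim\mm/\mm^2\ge|\Sigma_K\cup\Sigma_{K'}|$. The torsion subgroup of $A$ has image of index $2$ in $E_K$. The other coset lies in $\Sigma_K$, has $2^r$ elements, and generates $E_K$. So at least half of it lies outside $E_{K'}$. Likewise $|\Sigma_{K'}|\ge2^r$. The union therefore has at least $3\cdot2^{r-1}$ elements, which settles $r\ge2$.

Suppose $N$ is prime. The torsion subgroup of the group $A$ attached to $K'$ is then cyclic. The prime of $K'$ over $N$ is not principal, so its Artin symbol is the only element of order $2$. If $N\equiv1\pmod 8$ this element is trivial in $E$. Then $|\Sigma_{K'}|=3$, and the union has at least $4$ elements. If $N\equiv7\pmod 8$ it moves $i$ and fixes $\sqrt2$, so it generates $E_K\cap E_{K'}$. Then $\Sigma_K$ and $\Sigma_{K'}$ are disjoint, and again the union has at least $4$ elements.
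\end{proof}

\section{Traces of words. Units of real quadratic fields}
\label{s5}

By a \emph{trace function} on a pro-2 group we mean a continuous map, satisfying Lemma \ref{lemt}(1), into the maximal ideal of a complete Noetherian local $\ZZ/2$-algebra. Let $G$ be the largest pro-2 quotient of $G_\QQ$ unramified at all $p$. Its Frattini quotient is $E$, so elements that generate $E$ generate $G$ topologically.

\begin{lemma}
$t:G_\QQ\to\OO$ comes from a trace function on $G$.
\end{lemma}

\begin{proof}
The values of $t$ are in $\mm$ by Chebotarev's theorem. Replace $\OO$ by a finite quotient. The image of $G_\QQ$ in $\CH$ is then finite. Since $t(g^2)=t(g)^2$, we have $t(g^{2^n})=0$ for large $n$, and so $g^{2^{n+1}}=1$ in $\CH$. Thus the image is a 2-group.
\end{proof}

Let $\Gamma$ be the free pro-2 group on $g_1,\dots,g_n$. For each non-empty $S\subset\{1,\dots,n\}$, let $g_S$ be the product of the $g_i$, $i\in S$, in increasing order. Let $y_S$ be a variable whose \emph{degree} is the class of $g_S$ in the Frattini quotient of $\Gamma$. The next lemma combines Fricke's trace identities with a grading due to Bella\"iche; see \cite{DM2}.

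\begin{lemma}\label{lemword}
For each $\omega\in\Gamma$ there is a power series $f_\omega$ over $\ZZ/2$ in the $y_S$ with the following properties. Each of its monomials has degree equal to the class of $\omega$. And for every trace function $t$ on $\Gamma$, $t(\omega)$ is the value of $f_\omega$ at $y_S=t(g_S)$.
\end{lemma}

\begin{proof}
Suppose first that $\omega$ is a finite word. Rewrite it using the rules
\[
g_i^{-1}\to g_i+y_i,\qquad g_i^2\to y_ig_i+1,\qquad
g_jg_i\to g_ig_j+y_ig_j+y_jg_i+y_{ij}+y_iy_j\quad(i<j).
\]
They preserve degree, and by Lemma \ref{lemCH} they are valid in $\CH$ for every $t$. Remove the inverses, and then use induction on length and on the number of inversions. We reach a linear combination of $1$ and the $g_S$ with polynomial coefficients. Now apply $t$.

A general $\omega$ is a limit of words in the same class. The power series ring is compact, so we may take $f_\omega$ to be a limit point of the corresponding polynomials.
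\end{proof}

If $\Gamma$ maps onto $G$, it follows that the $t(g_S)$ generate $\OO$ topologically. Each $\omega$ lying over $c$ gives a relation $f_\omega=0$ among them. We shall find the low-order terms of this relation by evaluating $f_\omega$ on a dihedral group.

Let $\Delta$ be the infinite pro-2 dihedral group generated by involutions $a$ and $b$. Its \emph{rotations} are the $(ab)^e$, $e\in\ZZ_2$. Let $t_\Delta:\Delta\to\ZZ/2[[\zeta-1]]$ take $(ab)^e$ to $\zeta^e+\zeta^{-e}$, and all other elements to $0$. It is the trace of a representation in $SL_2$, so it is a trace function. Put $s=\zeta+\zeta^{-1}$, and normalize orders of vanishing so that $s$ has order $1$. The order of $t_\Delta((ab)^e)$ is then the largest power of $2$ dividing $e$.

\begin{definition}
Let $K$ be a real quadratic field. $K^\sharp$ is the largest totally real pro-2 Galois extension of $\QQ$ containing $K$ such that:
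\begin{enumerate}
\item[(1)] every element of $\Gal(K^\sharp/\QQ)$ that moves $K$ has order $2$;
\item[(2)] $K^\sharp/K$ is unramified outside $2$, and the odd ramified primes of $K$ split completely in it.
\end{enumerate}
We put $q(K)=[K^\sharp:K]$.
\end{definition}

\begin{lemma}\label{lemorder}
Let $\alpha$, $\beta$, and one element $h_\ell\in G_\ell$ for each $\ell$, generate $G$. Suppose that each $D_\ell$ is generated by $h_\ell$ and one of $\alpha,\beta$ lying in $G_\ell$. Let $K$ be the quadratic field that is fixed by the $h_\ell$ and moved by $\alpha$ and $\beta$, and suppose that $K$ is real. Let $\Gamma$ be free on these generators, and let $\pi:\Gamma\to\Delta$ take $\alpha,\beta,h_\ell$ to $a,b,1$. Then, as $\omega$ runs over the elements of $\Gamma$ lying over $c$, the least order of $t_\Delta(\pi\omega)$ is $q(K)$.
\end{lemma}

\begin{proof}
Since $K$ is real, the $\pi\omega$ are rotations. Let $\Delta'$ be the closed subgroup that they generate. It is normal, and its index in the group of rotations is the least order in question. It contains the image of the kernel of $\Gamma\to G$. So $\Delta/\Delta'$ is the largest quotient of $G$ in which $c$, $\alpha^2$, $\beta^2$ and the $h_\ell$ are trivial.

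In this quotient each $G_\ell$ has image of order $2$, generated by a reflection. So the corresponding field lies in $K^\sharp$. Conversely, no $\ell$ splits in $K$. The image of $G_\ell$ in $\Gal(K^\sharp/\QQ)$ has order $2$, by (2) if $\ell$ ramifies in $K$ and by (1) if $\ell$ is inert. So $h_\ell$ is trivial on $K^\sharp$, as are $c$, $\alpha^2$ and $\beta^2$. Thus $\Delta/\Delta'=\Gal(K^\sharp/\QQ)$.
\end{proof}

\begin{lemma}\label{lemunit}
Let $d$ be $\ell'$ or $2\ell'$ with $\ell'$ a prime $\equiv7\pmod 8$, or let $d$ be a product of primes $\ell\equiv3$ and $\ell'\equiv5\pmod 8$. Let $u+v\sqrt d$ be the fundamental unit of $K=\QQ(\sqrt d)$. Then $2q(K)$ is the largest power of $2$ dividing $uv$. Moreover:
\begin{enumerate}
\item[(1)] If $\ell'\equiv7\pmod{16}$, then $q(\QQ(\sqrt{\ell'}))=4$ and $q(\QQ(\sqrt{2\ell'}))=2$.
\item[(2)] If $d=\ell\ell'$, then $q(K)=2$.
\end{enumerate}
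\end{lemma}

\begin{proof}
The prime $2$ ramifies in $K$, and all units have norm $1$. By genus theory the ramified primes generate the 2-part of the class group. Indeed the class number is odd when $d=\ell'$ or $2\ell'$. When $d=\ell\ell'$, the only quadratic subextension of the Hilbert class field is $K(\sqrt{\ell'})$, and the prime over $2$ is inert in it.

Condition (1) in the definition of $K^\sharp$ says that $K^\sharp/K$ is abelian and that the transfer from $G_\QQ$ to $\Gal(K^\sharp/K)$ is trivial. That is, the Artin map kills the id\`eles of $\QQ$. Let $K_2$ be the completion of $K$ at $2$. By class field theory, $\Gal(K^\sharp/K)$ is the quotient of $K_2^*/\QQ_2^*$ by the closure of the group of $z\in K^*$ whose divisors involve only ramified primes. Apply $z\mapsto z/\bar z$ and use Hilbert's Theorem 90. We find that $q(K)$ is the index, in the norm~1 subgroup of $K_2^*$, of the closed subgroup generated by $-1$ and $u+v\sqrt d$.

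When $d$ is odd, $\sqrt d$ is $i$ times a unit of $\ZZ_2$. The norm~1 group is $\langle i\rangle\times\exp(4i\ZZ_2)$, and we write our unit as $i^j\exp(i\phi)$. When $d$ is even, $\sqrt d$ is $\sqrt{-2}$ times a unit of $\ZZ_2$. The group is $\{\pm1\}\times\exp(2\sqrt{-2}\,\ZZ_2)$, and we write our unit as $\pm\exp(\sqrt{-2}\,\phi)$. In each case $uv/\phi$ is a 2-adic unit, and the index is half the 2-part of $\phi$. This gives the first claim. It also shows that we may replace the fundamental unit by plus or minus any odd power of it.

For (1), the prime over $2$ is principal, and $-2$ is not a square mod $\ell'$. So $m^2-dn^2=2$ for some integers $m$ and $n$. The unit $(m+n\sqrt d)^2/2=(m^2-1)+mn\sqrt d$ is not plus or minus a square, so we may use it. Now $n$ is odd, and $2$ is a square modulo each prime factor of $n$. So $n^2\equiv1\pmod{16}$. If $d=\ell'$, then $m$ is odd and $m^2-1\equiv8\pmod{16}$. If $d=2\ell'$, then $m^2\equiv16\pmod{32}$. The 2-part of $(m^2-1)mn$ is accordingly $8$ or $4$.

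For (2) we use Legendre's descent. Write $u+1=\kappa d_1m^2$ and $u-1=\kappa d_2n^2$, with $\kappa\in\{1,2\}$, $d_1d_2=d$ and $v=\kappa mn$. Note that $d_2\equiv-d_1\pmod 8$.

If $\kappa=1$, then $m$ and $n$ are odd, and $d_1m^2-d_2n^2=2$ gives $d_1\equiv1\pmod 4$. Also $d_1\ne1$, as $2$ is not a square mod $\ell$. So $d_1=\ell'$, $u\equiv4\pmod 8$, and $v$ is odd.

If $\kappa=2$, then $d_1(m^2+n^2)\equiv1\pmod 8$, so again $d_1\equiv1\pmod 4$. And $d_1\ne1$, as the fundamental unit is not a square. So $m^2+n^2\equiv5\pmod 8$, $v\equiv4\pmod 8$, and $u$ is odd.
\end{proof}

We also need a form of the familiar splitting lemma.

\begin{lemma}\label{lemsplit}
Let $B$ be a complete Noetherian local ring with maximal ideal $\mathfrak b$. Let $f\in B[[X,Y]]$ be congruent to $XY$ modulo $\mathfrak b+(X,Y)^3$. Let $I\subset B$ be generated by the coefficients of $X$ and $Y$ in $f$. Then after a change of the variables $X$ and $Y$ over $B$, $f=XY+b$, where $b\in B$ is congruent mod $I^2$ to the original constant term.
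\end{lemma}

\begin{proof}
The Jacobian of $(\partial f/\partial X,\partial f/\partial Y)$ is a unit. By Hensel's lemma the two derivatives have a common zero with coordinates in $I$. Translate this point to the origin. The constant term changes by an element of $I^2$, and the linear terms disappear. The quadratic part is $XY$ mod $\mathfrak b$, so it is a product of two linear forms that generate $(X,Y)$. Terms of degree $n\ge3$ can be absorbed, one degree at a time, by adding terms of degree $n-1$ to the two factors.
\end{proof}

\section{The algebra $\bm\OO$ when $\bm N$ has one or two prime factors}
\label{s6}

When $N$ is prime we write $\sigma$, $\tau$ and $e$ for $\sigma_N$, $\tau_N$ and $e_N$. The next theorem and Theorem \ref{thmonlyif} give result (2). For $N=3$ and $5$ we recover Monsky's isomorphism.

\begin{theorem}\label{thm2}
If $N$ is a prime $\equiv3$ or $5\pmod 8$, then $\OO\cong R_1$, with $X=t(c\sigma)$, $Y=t(c\tau)$ and $\eps_1=t(ce)$.
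\end{theorem}

\begin{proof}
The elements $c$, $\sigma$ and $\tau$ generate $E$, and $t$ vanishes on $c$, $\sigma$, $\tau$ and $\sigma\tau$. By Lemma \ref{lemword}, $\OO$ is generated by $X$, $Y$ and $t(c\sigma\tau)=X+Y+\eps_1$. By Lemma \ref{lemJ}, $\eps_1^2=0$. Apply Corollary \ref{corlower}(2).
\end{proof}

\begin{theorem}\label{thm3}
If $N$ is a prime $\equiv7\pmod{16}$, then
\[
\OO\cong\ZZ/2[[X,Y,Z]][\eps]/(\eps^2,\ XY+Z^4+\eps Z^3),\qquad J=(\eps).
\]
\end{theorem}

\begin{proof}
Replacing $\sigma$ by $\sigma\tau$ if necessary, assume that $\sigma$ fixes $\sqrt N$. Then $\sigma$ and $c$ have the same image in $E$. Choose $\gamma$ that moves both $\sqrt2$ and $\sqrt N$. Then $\gamma$, $\sigma$ and $\tau$ generate $G$; let $\Gamma$ be free on them. The ring $\OO$ is generated by
\[
X=t(\gamma),\qquad Y=t(\gamma\sigma),\qquad Z=t(\gamma\tau),\qquad Z'=t(\gamma\sigma\tau),
\]
and $\eps=t(\gamma e)=X+Y+Z+Z'$ has square $0$.

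Let $\omega$ lie over $c$. In $f_\omega$, set the variables belonging to $\sigma$, $\tau$ and $\sigma\tau$ equal to $0$. A monomial in $X,Y,Z,Z'$ has degree $\sigma$ only when its exponents are $(1,1,0,0)$ or $(0,0,1,1)$ mod~$2$. So we get a relation $f=0$ in $\OO$, where
\[
f=P\cdot XY+Q\cdot ZZ',\qquad P\text{ and }Q\text{ squares in }\ZZ/2[[X,Y,Z,Z']].
\]

Apply Lemma \ref{lemorder} with $h_N=\sigma$. Taking $(\alpha,\beta)=(\gamma,\tau)$ gives $K=\QQ(\sqrt N)$ and $t_\Delta(\pi\omega)=f(0,0,s,s)$. Taking $(\alpha,\beta)=(\gamma\tau,\tau)$ gives $K=\QQ(\sqrt{2N})$ and $t_\Delta(\pi\omega)=f(s,s,0,0)$. By Lemma \ref{lemunit} these have orders $\ge4$ and $\ge2$, and each bound is attained for some $\omega$. So one of our relations, or a sum of two of them, attains both. Call it $f$. Then $P$ is a unit, and $Q(0,0,Z,Z)=uZ^2$ with $u$ a unit of $\ZZ/2[[Z]]$.

Put $B=\ZZ/2[[Z]][\eps]/(\eps^2)$, and substitute $X+Y+Z+\eps$ for $Z'$. Then $\OO$ is a quotient of $B[[X,Y]]/(f)$, where
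\[
f=P\cdot XY+QZ(X+Y+Z+\eps),
\]
and $P$ and $Q$ are power series in $X^2$, $Y^2$ and $Z^2$. The constant term of $f$ is $uZ^3(Z+\eps)$, and the coefficients of $X$ and $Y$ are both $uZ^3$. By Lemma \ref{lemsplit}, after a change of variables,
\[
f=XY+Z^3(u'Z+u\eps)
\]
with $u'$ a unit of $B$. Rescaling $X$ and $\eps$ by units, we see that $\OO$ is a quotient of the ring $R$ of the theorem.

Now $R$ is a complete intersection of dimension $2$, and $R/(\eps)$ is a domain. So $(\eps)$ is its only minimal prime, and the localization there has length $\le2$. Corollary \ref{corlower}(2) shows that $\OO\cong R$. Since $J$ is nilpotent and contains $\eps$, $J=(\eps)$.
\end{proof}

\begin{remark}
When $N\equiv15\pmod{16}$ we get relations of the same shape. But the congruences in the proof of Lemma \ref{lemunit} now show that neither $P$ nor $Q$ is a unit, so Lemma \ref{lemsplit} does not apply. We have not been able to show that $J$ is prime in these levels.
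\end{remark}

For the rest of the section, $N=\ell\ell'$ and $d$ are as in result (4), $K=\QQ(\sqrt d)$, and $q=q(K)$. By Lemma \ref{lemunit} this is the $q$ of result (4), and it is $2$ in case (a).

\begin{lemma}\label{lemgens}
There are $g_1,g_2\in G_\ell$ generating $D_\ell$, and $g_1',g_2'\in G_{\ell'}$ generating $D_{\ell'}$, with the following properties. The four elements are a basis of $E$, and $c=g_1g_1'$ in $E$. The field $K$ is fixed by $g_1$ and $g_1'$, and is moved by $g_2$ and $g_2'$.
\end{lemma}

\begin{proof}
Since $\ell$ and $\ell'$ generate $(\ZZ/8)^*$, $E=D_\ell\times D_{\ell'}$. Write $c=g_1g_1'$ accordingly.

In case (a), the action on $\QQ(i,\sqrt2)$ shows that $g_1$ and $g_1'$ are both Frobenius elements. So $g_1$ acts on $\sqrt{\ell'}$ by $(\ell'/\ell)$. It acts on $\sqrt\ell$ as $g_1'$ does, that is by $(\ell/\ell')$. By quadratic reciprocity it fixes $K$.

In cases (b) and (c), $g_1'$ is a Frobenius element and $g_1$ is an inertia element. Since $g_1'$ moves $\sqrt\ell$ and $c$ does not, $g_1\ne1$. It fixes $K$, which is unramified at $\ell$.

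In all cases $g_1'$ fixes $K$, because $c$ does. Complete $g_1$ and $g_1'$ to bases of $D_\ell$ and $D_{\ell'}$. The prime $\ell'$ ramifies in $K$. The prime $\ell$ ramifies in case (a), and by reciprocity it is inert in the other cases. So $g_2$ and $g_2'$ move $K$.
\end{proof}

\begin{theorem}\label{thm4}
$\OO/J\cong\ZZ/2[[X,Y,Z]]/(XY+Z^{q+1})$, and $J$ is the only minimal prime of $\OO$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be free on $g_1,g_2,g_1',g_2'$. Put $g_3=g_1g_2$ and $g_3'=g_1'g_2'$. By Lemma \ref{lemword}, $\OO/J$ is generated by the nine elements $a_{ij}=t(g_ig_j')$.

Work in the algebra $\CH$ attached to $\OO/J$, and put $m_i=g_i+1$ and $m_j'=g_j'+1$. Then $a_{ij}=t(m_im_j')$. Since $e_\ell=0$, we have $m_1m_2=0$ and $m_3=m_1+m_2$. The same holds for the $m_j'$. By Lemma \ref{lemCH}(3), $a_{11}m_2=a_{21}m_1$, and so $a_{11}a_{22}=a_{12}a_{21}$. Thus $\OO/J$ is a quotient of
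\[
B=\ZZ/2[[X,Y,Z,Z']]/(XY+ZZ'),\qquad (X,Y,Z,Z')\mapsto(a_{12},a_{21},a_{22},a_{11}).
\]
View $B$ as the subring of $\ZZ/2[[u_1,u_2,v_1,v_2]]$ generated by the $a_{ij}=u_iv_j$, where $u_3=u_1+u_2$ and $v_3=v_1+v_2$.

Let $\omega$ lie over $c$, and let $f$ be the image of $f_\omega$ in $B$. It vanishes in $\OO/J$. Write a monomial in the $a_{ij}$ of degree $g_1g_1'$ as a monomial in $u_1,u_2,u_3$ times a monomial in $v_1,v_2,v_3$. Each of the two triples of exponents is $(1,0,0)$ or $(0,1,1)$ mod~$2$. The triples have the same sum, so they are of the same kind. The monomial is therefore a square in $B$ times $a_{11}$ or $a_{22}a_{33}$. Hence $f$ is represented by
\[
f=P\cdot Z'+QZ(X+Y+Z+Z'),\qquad P\text{ and }Q\text{ squares in }\ZZ/2[[X,Y,Z,Z']].
\]

Map $\Gamma$ to $\Delta$ by sending $g_1,g_1',g_2,g_2'$ to $a,b,1,1$. The resulting trace function has $a_{ij}=u_iv_j$ with $u=(1,0,1)$ and $v=(s,0,s)$. And $\omega$ goes to an odd power of $ab$. So $f(0,0,0,s)$ has order $1$, and $P$ is a unit.

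Next send $g_1,g_1',g_2,g_2'$ to $1,1,a,b$. Now $u=(0,1,1)$ and $v=(0,s,s)$. By Lemmas \ref{lemorder} and \ref{lemgens} we may choose $\omega$ so that $f(0,0,s,0)$ has order $q$. Then $q\ge2$, and $Q(0,0,Z,0)$ has order $q-2$.

Since $\partial f/\partial Z'=P+QZ$ is a unit, the equation $f=0$ expresses $Z'$ as a power series in $X$, $Y$ and $Z$. After this substitution $P$ and $Q$ are squares in $\ZZ/2[[X,Y,Z]]$, and
\[
(P+QZ)Z'=QZ(X+Y+Z).
\]
Let $Q_0$ be the value of the new $Q$ at $X=Y=0$. There $Z'$ is a multiple of $Q_0Z^2$. So $Q_0\equiv Q(0,0,Z,0)\pmod{Q_0Z^2}$, and $Q_0$ also has order $q-2$. The relation $XY=ZZ'$ becomes
\[
(P+QZ)XY+QZ^2(X+Y+Z)=0.
\]
Over $\ZZ/2[[Z]]$, its constant term has order $q+1$, and the coefficients of $X$ and $Y$ have order $q$. Since $2q>q+1$, Lemma \ref{lemsplit} turns it into a unit multiple of $XY+Z^{q+1}$, after rescaling $X$.

So $\OO/J$ is a quotient of the 2-dimensional domain of the theorem. By Theorem \ref{thm1} it has dimension $\ge2$, and so is equal to that domain. As $J$ is nilpotent, it is the only minimal prime.
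\end{proof}

\section{The eigensystem of $\bm{X_0(11)}$}
\label{s7}

Let $\bar\rho:G_\QQ\to SL_2(\ZZ/2)\cong S_3$ be the representation on the 2-torsion of $X_0(11)$. It is onto, and cuts out the Galois closure of the cubic field $L$ of discriminant $-44$. The field $L$ has class number $1$ and one real place, and $2$ is totally ramified in it. The decomposition and inertia groups at $11$ have the same image, of order $2$.

Let $V\subset M_2(\ZZ/2)$ consist of $0$ and the three involutions, with $G_\QQ$ acting by conjugation. Then $\ZZ/2\oplus V$ is the module of trace $0$ matrices. It is also isomorphic to the permutation module attached to $L$. So for any field $k\supset\QQ$, Kummer theory identifies $H^1(k,V)$ with the group of classes of square norm in $(L\otimes k)^*/\text{squares}$. A global class is unramified at an odd prime when it has even valuation at each prime of $L$ above it.

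Call a prime $\ell\ne2,11$ \emph{admissible} if $\bar\rho(\sigma_\ell)$ has order $2$. Here the Frobenius elements $\sigma_\ell$ are chosen once and for all. For such an $\ell$, let $\fl$ be the prime of $L$ of degree $2$ over $\ell$. Then $H^1(\QQ_\ell,V)=L_\fl^*/\text{squares}$.

\begin{definition}
For admissible $\ell$, $\lambda_\ell:H^1(\QQ,V)\to\ZZ/2$ takes the class of a cocycle $\eta$ to $\tr(\eta(\sigma_\ell)\bar\rho(\sigma_\ell))$.
\end{definition}

This trace is $0$ exactly when $\eta(\sigma_\ell)$ lies in $\{0,\bar\rho(\sigma_\ell)\}=(\sigma_\ell-1)V$. So $\lambda_\ell$ is well defined, and a class unramified at $\ell$ is killed by $\lambda_\ell$ exactly when it is trivial at $\ell$. On such classes, then, $\lambda_\ell$ is the quadratic residue symbol at $\fl$, written additively.

We choose primes one at a time to control a Selmer group, in the spirit of Mazur and Rubin \cite{MR}.

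\begin{lemma}\label{lemsel}
There is an infinite set $\mathcal S$ of admissible primes such that the following holds for each finite $S\subset\mathcal S$. Consider the classes in $H^1(\QQ,V)$ that are unramified at all odd primes outside $S$, and are killed by $\lambda_\ell$ for each $\ell\in S$. At most one of them is non-zero, and that one is ramified at every $\ell\in S$.
\end{lemma}

\begin{proof}
Let $\mu_0$ be a fundamental unit of $L$ of norm $1$. We choose distinct admissible primes $\ell_1,\ell_2,\dots$, and generators $\mu_i$ of $\fl_i$ of norm $\ell_i^2$. Write $\lambda_i$ for $\lambda_{\ell_i}$. When the earlier choices have been made, take $\ell_i$ so that
\[
\lambda_i(\mu_0)=1,\qquad\lambda_i(\mu_j)=1+\lambda_j(\mu_j)\quad(0<j<i).
\]
Chebotarev's theorem allows this. Indeed $\mu_0,\dots,\mu_{i-1}$ are independent classes, $V$ is absolutely irreducible, and $H^1(S_3,V)=0$. So these classes and $\bar\rho$ map $G_\QQ$ onto $V^i\rtimes S_3$.

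Before going on to $\ell_{i+1}$ we normalize $\mu_i$. The group $H^1(\QQ_2,V)$ has order $32/8=4$. The Hilbert symbol of the completion of $L$ at $2$ is alternating on it, because $(\mu,\mu)=(\mu,-1)=(\mathrm{norm}(\mu),-1)_{\QQ_2}$. All our $\mu$'s are positive at the real place. So reciprocity and $\lambda_i(\mu_0)=1$ give $(\mu_0,\mu_i)=-1$. The elements that pair to $-1$ with $\mu_0$ form one coset of $\{1,\mu_0\}$. Multiplying $\mu_i$ by $\mu_0$ if necessary, we arrange that $\mu_i$ and $\mu_1$ have the same class at $2$.

Then $(\mu_i,\mu_j)=1$ for all $i,j>0$, and reciprocity gives $\lambda_i(\mu_j)=\lambda_j(\mu_i)$. Some value $\kappa\in\ZZ/2$ is taken by infinitely many of the $\lambda_i(\mu_i)$. Let $\mathcal S$ consist of the corresponding $\ell_i$. For two distinct members of $\mathcal S$ we have $\lambda_i(\mu_j)=1+\kappa$.

Now take a class as in the statement. It has square norm, so it has even valuation at the prime over $2$ and at the degree~1 primes over $S$. It is therefore $\mu_0^{n_0}\prod\mu_j^{n_j}$, with $\ell_j$ running over $S$ and exponents in $\ZZ/2$. The condition at $\ell_i$ reads
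\[
n_i=n_0+(1+\kappa)\sum_{\ell_j\in S}n_j.
\]
So the $n_i$ with $i>0$ are all equal, and if $S$ is non-empty their common value determines $n_0$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm5}
Let $N=11\prod_{\ell\in S}\ell$, where $S\subset\mathcal S$ has $r-1$ elements. Let $\nn$ be the maximal ideal of $\HH$ modulo which $t=\tr\bar\rho$. Then $\HH(W)_\nn\cong R_r$.
\end{theorem}

\begin{proof}
Put $B=\HH'_\nn/J$. Le Hung and Li \cite[Theorem 1.1]{LL} show that for any finite set of admissible primes there is a weight~2 newform, of level $11$ times their product, whose representation modulo some prime over $2$ is $\bar\rho$. By Theorem \ref{thmdim}(2) and Lemma \ref{lemJ}, $\dim B\ge2$.

We next bound the tangent space of $B$. A tangent vector is a homomorphism $B\to\ZZ/2[\delta]$, $\delta^2=0$, and it is determined by its composite with $t$. That composite is the trace of a 2-dimensional pseudorepresentation of determinant $1$. Over an Artin local ring, a pseudorepresentation that lifts an absolutely irreducible representation comes from a representation \cite[Lemma 1.9 and Theorem 2.22]{Ch}. So the composite is $\tr\rho$, where
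\[
\rho=(1+\delta(\xi+\eta))\bar\rho,
\]
$\xi:G_\QQ\to\ZZ/2$ is a homomorphism, and $\eta:G_\QQ\to V$ is a cocycle. The $\delta$-part of $\tr\rho$ is linear in $(\xi,\eta)$. So the pairs $(\xi,\eta)$ that give tangent vectors form a vector space, which maps linearly onto the tangent space.

The image of $\rho$ spans the matrix algebra. It follows that $\rho$ is continuous and unramified at odd primes not dividing $N$. It also follows that, for $\ell$ dividing $N$, the restriction of $\rho$ to $G_\ell$ factors through $D_\ell$, and $\rho(e_\ell)=0$. On inertia at $11$, $\eta$ then factors through a group of order $2$ over whose group ring $V$ is free. So the class of $\eta$ is unramified at $11$. For $\ell\in S$, $\tr\rho(\sigma_\ell)=0$ says that $\lambda_\ell(\eta)=0$. By Lemma \ref{lemsel}, the classes of the $\eta$ form a space of dimension $\le1$.

If the class of $\eta$ is $0$, we may conjugate $\rho$ and assume that $\eta=0$. For $\ell\in S$, $\rho(e_\ell)=0$ then gives $\xi(\tau_\ell)=0$. Choose $\sigma_{11}$ with $\bar\rho(\sigma_{11})=1$. Then $\rho(e_{11})=0$ gives $\xi(\sigma_{11})=0$. So $\xi$ is one of the four characters of $\Gal(\QQ(i,\sqrt2,\sqrt{11})/\QQ)$ that kill $\sigma_{11}$. One of these is the sign character of $\bar\rho$, which gives the zero tangent vector. So these $\xi$ contribute at most one dimension, and the tangent space has dimension $\le2$.

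We conclude that $B\cong\ZZ/2[[X,Y]]$, and that some tangent vector has $\eta$ of non-zero class. By Lemma \ref{lemsel}, the corresponding $\rho$ has $\rho(\tau_\ell)\ne1$ for each $\ell\in S$. This also holds for $\ell=11$. So for every $\ell$ dividing $N$, some $t(g(\tau_\ell+1))$ is non-zero in $B$. Thus the kernel of $\HH\to B$ is a new prime.

Finally, each $J_\ell$ is principal in $\HH'_\nn$. To see this, let $m$ be one of $\sigma_\ell+1$ and $\tau_\ell+1$ with $\bar\rho(m)\ne0$, and choose $z$ with $t(zm)$ a unit. Since $me_\ell=0$, Lemma \ref{lemCH}(3) gives $t(zm)e_\ell=t(ze_\ell)m$. So $t(ze_\ell)$ generates $J_\ell$. By Lemma \ref{lemJ}, $R_r$ maps onto $\HH'_\nn$, and so onto $\HH(W)_\nn$. Corollary \ref{corlower}(2) shows that this map is an isomorphism.
\end{proof}

The exponents that occur in $W$ are prime to $2N$. So the pairing $(b,f)\mapsto a_1(bf)$ identifies $W$ with the continuous dual of $\HH(W)$. In the situations of Theorems \ref{thm2} and \ref{thm5}, the monomials in $X$, $Y$ and the $\eps_i$ therefore have a dual basis in the corresponding summand of $W$. This basis is adapted to those operators in the sense of Nicolas and Serre: each operator lowers one index by $1$, or gives $0$ when that index is $0$.

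\begin{thebibliography}{99}

\bibitem{BK} J. Bella\"iche and C. Khare, Level 1 Hecke algebras of modular forms modulo $p$, Compos. Math. 151 (2015), 397--415.

\bibitem{Ch} G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, in: Automorphic Forms and Galois Representations, vol.~1, Cambridge Univ. Press, 2014. (Numbering as in arXiv:0809.0415.)

\bibitem{DM1} S. V. Deo and A. Medvedovsky, with an appendix by A. Ghitza, Newforms mod $p$ in squarefree level with applications to Monsky's Hecke-stable filtration, Trans. Amer. Math. Soc. Ser. B 6 (2019), 245--273.

\bibitem{DM2} S. V. Deo and A. Medvedovsky, Mod-2 Hecke algebras of level 3 and 5, arXiv:2208.00429.

\bibitem{Em} M. Emerton, $p$-adic families of modular forms (after Hida, Coleman, and Mazur), S\'eminaire Bourbaki 1013, Ast\'erisque 339 (2011), 31--61.

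\bibitem{K1} N. M. Katz, Higher congruences between modular forms, Ann. of Math. 101 (1975), 332--367.

\bibitem{K2} N. M. Katz, $p$-adic interpolation of real analytic Eisenstein series, Ann. of Math. 104 (1976), 459--571.

\bibitem{K3} N. M. Katz, Serre--Tate local moduli, in: Surfaces Alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem{LL} B. V. Le Hung and C. Li, Level raising mod 2 and arbitrary 2-Selmer ranks, Compos. Math. 152 (2016), 1576--1608. arXiv:1501.01344.

\bibitem{Ma} K. Martin, Congruences for modular forms mod 2 and quaternionic $S$-ideal classes, arXiv:1701.07864.

\bibitem{MR} B. Mazur and K. Rubin, Ranks of twists of elliptic curves and Hilbert's tenth problem, Invent. Math. 181 (2010), 541--575.

\bibitem{M3} P. Monsky, A Hecke algebra attached to mod 2 modular forms of level 3, arXiv:1508.07523.

\bibitem{M5} P. Monsky, A Hecke algebra attached to mod 2 modular forms of level 5, arXiv:1610.07058.

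\bibitem{M35} P. Monsky, Generators and relations for the shallow mod 2 Hecke algebra in levels $\Gamma_0(3)$ and $\Gamma_0(5)$, arXiv:1703.04193.

\bibitem{NS} J.-L. Nicolas and J.-P. Serre, Formes modulaires modulo 2: structure de l'alg\`ebre de Hecke, C. R. Math. Acad. Sci. Paris 350 (2012), 449--454.

\bibitem{OA} OpenAI, The dimension of the two-adic Hecke algebra at odd level, preprint (2026), github.com/openai/math.

\end{thebibliography}

\end{document}
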